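\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Forbidden permutations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Klazar and Marcus showed that a subset of $[n]^d$ which avoids a $d$-dimensional permutation $P$ of order $k$ has at most $c(P)n^{d-1}$ points. For $d \geq 3$, the largest value of $c(P)$ was only known to lie between $2^{\Omega(\sqrt{k})}$ and $2^{O(k)}$. We prove that it is $2^{k^{1/2+o(1)}}$ in every fixed dimension, and that the same estimate holds for almost every $P$. We also determine, to the same accuracy, the largest and the typical value of the exponential term in the number of $d$-dimensional permutations avoiding $P$.
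\end{abstract}

\section{Introduction}

A {\it $d$-dimensional permutation} of order $k$ is a set $P$ of $k$ points in $[k]^d$, no two of which agree in any coordinate. A set $A \subseteq [n]^d$, which may be viewed as a zero-one matrix, {\it contains} $P$ if there are strictly increasing maps $\phi_1, \dots, \phi_d : [k] \to [n]$ with $(\phi_1(p_1), \dots, \phi_d(p_d)) \in A$ for all $p \in P$. Otherwise, $A$ {\it avoids} $P$. We write $\ex(n,P)$ for the largest size of a subset of $[n]^d$ avoiding $P$ and put
\[c(P) = \sup_n \frac{\ex(n,P)}{n^{d-1}}.\]
That $c(P)$ is finite for $d = 2$ was conjectured by F\"uredi and Hajnal~\cite{FH} and proved by Marcus and Tardos~\cite{MT}. By a result of Klazar~\cite{K}, this also settled the Stanley--Wilf conjecture.

The dependence on $k$ in the planar case has been studied intensively. Fox~\cite{F} proved that $c(P) \leq 2^{O(k)}$ and found permutations with $c(P) \geq 2^{\Omega(\sqrt{k})}$ (see~\cite{CK} for this form of his bound). For almost all $P$, the exponent in the upper bound was lowered to $k^{2/3+o(1)}$ by Cibulka and Kyn\v cl~\cite{CK} and to $O(\sqrt{k}\log^{5/2} k)$ by Geneson~\cite{G26}. A very recent preprint~\cite{Max} proves that $c(P) \leq 2^{k^{1/2+o(1)}}$ for every planar permutation.

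Much less is known in higher dimensions. Klazar and Marcus~\cite{KM} proved that $c(P)$ is finite for every $d$ and asked how far their constant could be reduced. Their theorem has become a useful tool, for example in the solution of the forbidden induced subposet problem by Methuku and P\'alv\"olgyi~\cite{MP}. To our knowledge, the best upper bound for $d \geq 3$ is $c(P) \leq 2^{O(k)}$, due to Geneson and Tian~\cite{GT}. Lower bounds were studied in~\cite{G15, GT}. The strongest is inherited from the plane: if $M \subseteq [n]^2$ avoids the projection of $P$ to the first two coordinates, then $M \times [n]^{d-2}$ avoids $P$. Our main result says that the additional dimensions do not change the exponent.

\begin{theorem} \label{thm:main}
For every fixed $d \geq 2$, every $d$-dimensional permutation $P$ of order $k$ satisfies
\[c(P) \leq 2^{k^{1/2+o(1)}}.\]
\end{theorem}

The exponent $1/2$ is best possible, and it is attained by almost every $P$. The error term that we obtain is $O(\sqrt{\log\log k/\log k})$.

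There is also a higher-dimensional form of the Stanley--Wilf problem. Let $S_n(P)$ be the number of $d$-dimensional permutations of order $n$ which avoid $P$. Let $\underline{s}(P)$ and $\overline{s}(P)$ be the lower and upper limits, as $n \to \infty$, of
\[\left(\frac{S_n(P)}{(n!)^{d-1-1/(d-1)}}\right)^{1/n}.\]
When $d = 2$, both are equal to the Stanley--Wilf limit. Cibulka and Kyn\v cl~\cite{CK} showed that this is the correct power of $n!$ and that $k^{\Omega(1)} \leq \underline{s}(P) \leq \overline{s}(P) \leq 2^{O(k)}$. For extremal and for typical patterns, we improve both ends of this estimate and obtain matching exponents.

\begin{theorem} \label{thm:count}
For every fixed $d \geq 2$, every $d$-dimensional permutation $P$ of order $k$ satisfies
\[\overline{s}(P) \leq 2^{k^{1/2+o(1)}}.\]
Moreover, $\underline{s}(P)$ and $c(P)$ are at least $2^{\Omega(\sqrt{k})}$ for some $P$ and at least $2^{\Omega(\sqrt{k/\log k})}$ for almost all $P$.
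\end{theorem}

A permutation is an ordered $d$-uniform matching whose vertex classes are intervals, and our argument has parallels with the treatment of ordered matchings by Conlon, Fox, Lee and Sudakov~\cite{CFLS}. Their idea is to study the graph which a matching induces on a partition into intervals. A well-mixed matching with $k$ edges then behaves like a complete graph on about $\sqrt{k}$ vertices, which makes it hard to embed. In the other direction, a matching may be embedded by reserving an interval of the host for each of its pieces and recursing inside these intervals. We use the first observation for the lower bounds. For the upper bounds, we carry out a recursion of this kind, guided by the number of occupied cells which each interval meets.

The planar bounds in~\cite{CK, G26} are obtained by passing to a small matrix with very few zeros. In dimension $d$, our embedding can tolerate an arbitrary set of zeros only up to density about $k^{-(1-1/d)}$, and this would point to the exponent $1-1/d$. To reach $1/2$, we keep track of how many coordinates are responsible for each zero. Zeros which depend on more coordinates are harder to avoid, but an orthogonality argument shows that they can also be made much rarer. This leads to the following result about dense sets.

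\begin{theorem} \label{thm:dense}
For every fixed $d \geq 2$ and $\rho > 0$, there is $N = 2^{k^{1/4+o(1)}}$ such that every subset of $[N]^d$ of density at least $\rho$ contains every $d$-dimensional permutation of order $k$.
\end{theorem}

The exponent $1/4$ is sharp for $\rho \leq 1/4$. In all three theorems, we claim novelty only for $d \geq 3$. We do not use the results of~\cite{Max}, although the planar case of our embedding argument may well overlap with that paper.

Section~\ref{sec:cyl} contains the embedding argument. We deduce Theorem~\ref{thm:dense} in Section~\ref{sec:dense} and Theorem~\ref{thm:main} in Section~\ref{sec:sparse}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and Section~\ref{sec:open} lists some questions which remain. Implied constants may depend on $d$ and $\rho$, and $k$ is assumed to be large in terms of them. We write $\log$ for the binary logarithm and set
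\[\xi = 2^{\sqrt{\log k \log\log k}} = k^{o(1)}.\]
A {\it contraction} of $A$ is the image of a subset of $A$ under a map which acts on each coordinate by a weakly increasing function. If a contraction of $A$ contains $P$, then so does $A$, as one sees by choosing a preimage for each point of the copy.

\section{Avoiding cylinders} \label{sec:cyl}

For $x \in [u]^d$ and $S \subseteq [d]$, let $x_S \in [u]^S$ denote the projection of $x$ to the coordinates in $S$. In this section, we show that a permutation can be embedded so as to miss a given family of sparse cylinders.

\begin{theorem} \label{thm:cyl}
There are $\Lambda \geq 1$ and an integer $u \geq 2$, with $\Lambda$ and $\log u$ at most $\xi^{O(1)}$, for which the following holds. Suppose that for each nonempty $S \subseteq [d]$ we are given a set $B_S \subseteq [u]^S$ of density at most $k^{-(1-1/|S|)}/\Lambda$. Then
\[\{x \in [u]^d : x_S \notin B_S \text{ for all nonempty } S \subseteq [d]\}\]
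contains every $d$-dimensional permutation of order $k$.
\end{theorem}

The densities have a simple explanation. If $P$ is cut into $m$ equal intervals in each of $s$ directions, then one interval meets at most $\min\{m^{s-1}, k/m\} \leq k^{1-1/s}$ occupied cells.

The embedding is built in rounds. In each round, we shrink the interval reserved for each piece of $P$ and then divide both the piece and the interval. The purpose of shrinking is to arrive at a scale where the density of $B_S$ hardly increases when the intervals are divided. Fix integers $t \geq 2$ and $L \geq 1$. A {\it random zoom} of an interval $I$ whose length is divisible by $t^L$ is obtained by choosing $a \in \{0, \dots, L-1\}$ uniformly, cutting $I$ into $t^a$ equal intervals and selecting one of them uniformly. The {\it children} of an interval are the $t$ equal intervals into which it may be cut. Our first lemma is an entropy increment argument of a familiar type.

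\begin{lemma} \label{lem:zoom}
Let $I_1, \dots, I_s$ be intervals with lengths divisible by $t^L$, let $\theta > 0$ and let $f : I_1 \times \dots \times I_s \to [\theta, 2]$ have mean $\delta$. Let $J_1, \dots, J_s$ be independent random zooms of these intervals, and let $w$ be the largest mean of $f$ on a product of children of $J_1, \dots, J_s$. Then
\[\E w \leq \left(2 + \frac{s t^s \ln(2/\theta)}{L}\right)\delta.\]
\end{lemma}

\begin{proof}
For $a \in \{0, \dots, L\}^s$, cut each $I_i$ into $t^{a_i}$ equal intervals, and let $f_a$ be obtained by averaging $f$ over each of the resulting boxes. Let $h(a)$ be the mean of $f_a \ln f_a$. Jensen's inequality and the bound $f_a \leq 2$ give $\delta \ln \delta \leq h(a) \leq \delta \ln 2$. The set $\{0, \dots, L-1\}^s$ is partitioned by at most $sL^{s-1}$ lines in the direction $\one = (1, \dots, 1)$, and the differences $h(a+\one) - h(a)$ telescope along each line. Their average is therefore at most $s\delta\ln(2/\theta)/L$.

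For $x, y > 0$, put $\psi(x,y) = x\ln(x/y) - x + y \geq 0$. Since $z \ln z - z + 1 \geq z - (e-1)$ for all $z > 0$, we have $x \leq 2y + \psi(x,y)$. Suppose that $f$ has mean $y$ on $J_1 \times \dots \times J_s$ and means $x_1, \dots, x_{t^s}$ on the products of children. Then
\[w \leq 2y + \sum_j \psi(x_j, y) = 2y + \sum_j (x_j \ln x_j - y \ln y).\]
Given the vector $a$ of depths chosen by the zooms, the right-hand side has expectation $2\delta + t^s(h(a+\one) - h(a))$. Averaging over $a$ gives the result.
\end{proof}

The second lemma allows us to choose all of the zooms at once, while losing only a power of $\log k$ over what we expect. We write $\kappa = (3\log(3dk))^d$.

\begin{lemma} \label{lem:balance}
Let $\mathcal{H}$ be a hypergraph whose vertices are partitioned into classes $V_1, \dots, V_d$ of size at most $k$, with each edge meeting each class at most once. Suppose that the vertices carry independent, finitely valued random variables $Y_v$, and that each edge $e$ carries a nonnegative function $g_e$ of $(Y_v)_{v \in e}$. If $\lambda > 0$ and $\sum_{e \ni v} \E g_e \leq \lambda$ for every vertex $v$, then there is an outcome in which $\sum_{e \ni v} g_e \leq \kappa\lambda$ for every $v$.
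\end{lemma}

\begin{proof}
We show that the variables in one class $V_i$ can be fixed so that the hypothesis remains true with $\lambda$ replaced by $3\lambda\log(3dk)$. The lemma then follows by treating the classes in turn.

For $v \in V_i$, the event $\sum_{e \ni v} \E[g_e \mid Y_v] \leq 2\lambda$ has probability at least $1/2$. Sample the $Y_v$ with $v \in V_i$ independently, each conditioned on this event. This takes care of the vertices in $V_i$. For $x \notin V_i$, the edges at $x$ which miss $V_i$ still contribute at most $\lambda$. The others contribute $Z = \sum_{v \in V_i} Z_v$, where
\[Z_v = \sum_{e \ni x, v} \E[g_e \mid Y_v].\]
The $Z_v$ are independent and lie in $[0, 2\lambda]$. The conditioning at most doubles their means, so $\E Z \leq 2\lambda$. As $2^z \leq 1+z$ on $[0,1]$, we have $\E\, 2^{Z/2\lambda} \leq \exp(\E Z/2\lambda) \leq \exp(1)$. Hence $Z > 2\lambda\log(3dk)$ with probability less than $1/(dk)$, and a union bound over $x$ gives a suitable outcome.
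\end{proof}

We now have what we need for the embedding.

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Set
\[t = 2^{\lceil \log \xi \rceil + 2}, \quad r = \left\lceil \frac{\log k}{\log \xi} \right\rceil, \quad L = \lceil 3dt^d \log k \rceil, \quad u = t^{rL}, \quad \Lambda = 4^d(15\kappa)^r.\]
Then $(t/4)^r \geq k$. Since $r \log\log k \leq 2\log \xi$, both $\Lambda$ and $\log u$ are at most $\xi^{O(1)}$. In particular, $\Lambda \leq k$. For each nonempty $S$, let $f_S$ be the indicator function of $B_S$ plus the constant $k^{-2}$.

Let $P$ be a permutation of order $k$. For each direction $i \in [d]$, we maintain a partition of $P$ into {\it pieces}, each consisting of points which are consecutive in the $i$th coordinate. Pieces in different directions are regarded as different objects. Each piece $X$ has an interval $I(X) \subseteq [u]$, and the intervals of the pieces in any one direction are disjoint and appear in the same order as the pieces.

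An {\it $S$-cell} is a tuple $e = (X_i)_{i \in S}$, where $X_i$ is a piece in direction $i$ and $\bigcap_{i \in S} X_i \neq \emptyset$. The {\it points} of $e$ are the elements of this intersection, and $n_e$ is their number. We put $\alpha_e = 1 - 1/|S|$ and let $\delta_e$ be the mean of $f_S$ on $\prod_{i \in S} I(X_i)$. The {\it load} of a piece $X$ is
\[\sum_{e \ni X} n_e^{\alpha_e}\delta_e,\]
where the sum is over all cells, for all $S$, which have $X$ as an entry.

At the start, there is one piece in each direction and its interval is $[u]$. Each load is then at most $2^{d-1}(1/\Lambda + 1/k) \leq 2^d/\Lambda$. We perform $r$ rounds. Each round divides the length of every interval by a power of $t$ which is at most $t^L$, so the lengths are divisible by $t^L$ whenever a round begins. Suppose that all loads are at most $\lambda$ at the beginning of a round.

\medskip
\noindent {\bf Zooming.} Take independent random zooms $J(X)$ of all the intervals $I(X)$. For an $S$-cell $e = (X_i)_{i \in S}$, let $w_e$ be the largest mean of $f_S$ on a product of children of the $J(X_i)$. By Lemma~\ref{lem:zoom} with $\theta = k^{-2}$, we have $\E w_e \leq 3\delta_e$. Applying Lemma~\ref{lem:balance} to the hypergraph of pieces and cells, we may fix the zooms so that every piece $X$ satisfies
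\begin{equation} \label{eq:zoomed}
\sum_{e \ni X} n_e^{\alpha_e} w_e \leq \lambda' := 3\kappa\lambda.
\end{equation}

\noindent {\bf Dividing.} Fix a piece $X$, and give each $p \in X$ the mass
\[\frac{1}{2|X|} + \frac{1}{2\lambda'}\sum n_e^{\alpha_e - 1} w_e,\]
where the sum is over the cells $e \ni X$ of which $p$ is a point. By \eqref{eq:zoomed}, the total mass of $X$ is at most $1$. Going through $X$ in order, repeatedly remove the longest initial segment of mass at most $2/t$, or a single point if there is no such nonempty segment. Any two consecutive parts have total mass greater than $2/t$. As $t$ is even, there are fewer than $t$ parts. These are the new pieces, and we assign them distinct children of $J(X)$, in order. Each new piece is a single point or has size at most $4|X|/t$.

\medskip
Let $X' \subseteq X$ be a new piece. Every new $S$-cell $e' \ni X'$ arises from an old $S$-cell $e \ni X$, and $\delta_{e'} \leq w_e$. If $X'$ is a single point, then each $e$ gives rise to at most one such $e'$ and $n_{e'} = 1$, so the load of $X'$ is at most $\lambda'$.

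Otherwise, $X'$ has mass at most $2/t$. Fix an old $S$-cell $e \ni X$, write $s = |S|$ and $\alpha = \alpha_e$, and let $m_e$ be the number of points of $e$ in $X'$. These points are shared among at most $t^{s-1}$ new cells $e' \ni X'$. By concavity and the identity $(s-1)(1-\alpha) = \alpha$,
\[\sum_{e'} n_{e'}^{\alpha} \leq (t m_e)^{\alpha} = n_e^{\alpha}\left(\frac{t m_e}{n_e}\right)^{\alpha} \leq n_e^{\alpha} + t\, m_e n_e^{\alpha - 1}.\]
The bound on the mass of $X'$ gives $\sum_{e \ni X} m_e n_e^{\alpha_e-1} w_e \leq 4\lambda'/t$. Together with \eqref{eq:zoomed}, this shows that the load of $X'$ is at most $5\lambda' = 15\kappa\lambda$.

After $r$ rounds, every piece is a single point and every load is at most $(15\kappa)^r 2^d/\Lambda = 2^{-d}$. For $p \in P$, let $Q_p \subseteq [u]^d$ be the product of the intervals of the $d$ pieces containing $p$. The proportion of $x \in Q_p$ with $x_S \in B_S$ for some $S$ is at most the sum of the loads of these pieces, which is at most $d2^{-d} < 1$. We may therefore choose a point of $Q_p$ outside all of the cylinders. The intervals in each direction are disjoint and correctly ordered, so the chosen points form a copy of $P$.
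\end{proof}

\section{Dense sets} \label{sec:dense}

We now prove Theorem~\ref{thm:dense}, in the following form.

\begin{theorem} \label{thm:dense2}
There is $N \geq 4^d$ with $\log N \leq k^{1/4}\xi^{O(1)}$ such that every $A \subseteq [N]^d$ of density at least $\rho$ contains every $d$-dimensional permutation of order $k$.
\end{theorem}

We split the density of $A$ at a given scale according to the coordinates on which it depends, as in the decomposition of Hoeffding~\cite{H}. If $m$ scales are available in each direction, then the part depending on $s$ given coordinates has $m^s$ mutually orthogonal versions. One of them must have mean square at most $m^{-s}$. For $m$ a little larger than $k^{1/4}$, this is enough to apply Theorem~\ref{thm:cyl}, because
\begin{equation} \label{eq:square}
\frac{s}{4} - \left(1 - \frac{1}{s}\right) = \frac{(s-2)^2}{4s} \geq 0.
\end{equation}
The fact that equality holds only at $s = 2$ explains why the plane is the hardest case.

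\begin{proof}
Take $u$ and $\Lambda$ from Theorem~\ref{thm:cyl}, and put $K = 2^{d+1}/\rho$, $m = \lceil K^3\Lambda k^{1/4} \rceil$ and $N = u^m$. Identify $[N]$ with the strings of $m$ digits from $[u]$, ordered lexicographically. We work with the uniform probability measure on $[N]^d$ and let $F$ be the indicator function of $A$.

For $0 \leq a \leq m$, let $E_i^a$ be the operator which averages a function over all but the first $a$ digits of the $i$th coordinate. For $a < m$, let $D_i^a = E_i^{a+1} - E_i^a$. All of these operators are orthogonal projections, they commute, and $D_i^a D_i^b = 0$ for $a \neq b$. For $a \in \{0, \dots, m-1\}^d$ and $S \subseteq [d]$, put
\[F_{a,S} = \prod_{i \in S} D_i^{a_i} \prod_{i \notin S} E_i^{a_i} F, \qquad \text{so that} \qquad \prod_{i=1}^d E_i^{a_i+1} F = \sum_{S \subseteq [d]} F_{a,S}.\]
Fix $S$ and the $a_i$ with $i \notin S$. As the remaining $a_i$ vary, the $m^{|S|}$ functions $F_{a,S}$ are the images of $F$ under mutually orthogonal projections. Their squared norms therefore sum to at most $\|F\|_2^2 \leq 1$.

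Choose $a$ uniformly at random, and then choose a box $Q$ by fixing the first $a_i$ digits of the $i$th coordinate uniformly at random for each $i$. The mean of $F_{a,S}^2$ on $Q$ has expectation at most $m^{-|S|}$. By Markov's inequality, the probability that it exceeds $Km^{-|S|}$ for some nonempty $S$ is less than $2^d/K = \rho/2$. The function $F_{a,\emptyset}$ is constant on $Q$ and equal to the density of $A$ in $Q$, which is at least $\rho/2$ with probability at least $\rho/2$. We may thus fix $a$ and $Q$ so that $F_{a,\emptyset} \geq \rho/2$ on $Q$ and $F_{a,S}^2$ has mean at most $Km^{-|S|}$ on $Q$ for every nonempty $S$.

The next digit of each coordinate divides $Q$ into boxes $Q_x$ indexed by $x \in [u]^d$. The function $F_{a,S}$ is constant on $Q_x$, and its value there depends only on $x_S$. For nonempty $S$, let $B_S \subseteq [u]^S$ be the set where this value is at least $1/K$ in absolute value. By Markov's inequality and \eqref{eq:square}, the density of $B_S$ is at most
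\[K^3 m^{-|S|} \leq k^{-|S|/4}/\Lambda \leq k^{-(1-1/|S|)}/\Lambda.\]
If $x_S \notin B_S$ for all nonempty $S$, then the density of $A$ in $Q_x$ is $\sum_S F_{a,S} > \rho/2 - 2^d/K = 0$. Hence the contraction $\{x : A \cap Q_x \neq \emptyset\}$ includes the set in Theorem~\ref{thm:cyl}, and so contains every permutation of order $k$.
\end{proof}

\section{Sparse sets} \label{sec:sparse}

In this section, we prove the following explicit version of Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:main2}
Every $d$-dimensional permutation $P$ of order $k$ satisfies $\log c(P) \leq \sqrt{k}\,\xi^{O(1)}$.
\end{theorem}

We must pass from constant density to density of order $1/n$, and we can afford to square $\log N$ only once. In the plane, this is achieved by a trade-off theorem of Cibulka and Kyn\v cl~\cite{CK}. In order to handle all $d$ directions together, we use two steps. The first gives a small power saving. It finds a scale at which the coordinates of a random point of $A$ are close to independent, and the square appears because dependence can be measured one pair of coordinates at a time. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy.

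\begin{lemma} \label{lem:power}
Let $N \geq 4^d$, and suppose that every subset of $[N]^d$ of density at least $1/32$ contains $P$. Then there is $T \geq N$ with $\log T = O(\log^2 N)$ and $\ex(T,P) < T^{d-1/(16d)}$.
\end{lemma}

\begin{proof}
Put $\epsilon = 1/(16d)$, $U = N^4$, $L = \lceil 2d^2 \log U \rceil$ and $T = U^L$. Identify $[T]$ with the strings of $L$ digits from $[U]$. Suppose that $A \subseteq [T]^d$ has at least $T^{d-\epsilon}$ points, and let $X = (X_1, \dots, X_d)$ be uniform on $A$. For $a \in \{0, \dots, L-1\}^d$, let $Z$ record the first $a_i$ digits of each $X_i$, and let $Y_i$ be the next digit of $X_i$. By the chain rule,
\begin{equation} \label{eq:tc}
\sum_{i} H(Y_i \mid Z) - H(Y_1, \dots, Y_d \mid Z) = \sum_{i<j} I(Y_i ; Y_j \mid Z, Y_1, \dots, Y_{i-1}).
\end{equation}
Consider the term indexed by $i<j$, and fix $a_l$ for all $l \neq i,j$. The conditioning consists of the first $a_i$ digits of $X_i$, the first $a_j$ digits of $X_j$ and a fixed collection $V$ of digits of the other coordinates. Using the chain rule twice more, the sum of this term over all $a_i$ and $a_j$ is $I(X_i; X_j \mid V) \leq L\log U$. The average of \eqref{eq:tc} over $a$ is therefore at most $\binom{d}{2}(\log U)/L \leq 1/4$.

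Next, $H(Y_i \mid Z)$ can only decrease if we also condition on all $X_j$ with $j \neq i$. Summing over $a_i$ then gives at least
\[H(X_i \mid (X_j)_{j \neq i}) \geq \log|A| - (d-1)\log T \geq (1-\epsilon)L\log U.\]
So the average over $a$ of $\log U - H(Y_i \mid Z)$ is at most $\epsilon \log U$.

By Markov's inequality, we may now fix $a$ and a value of $Z$ with the following property. If $\nu$ is the conditional law of $(Y_1, \dots, Y_d)$, with marginals $\mu_1, \dots, \mu_d$, and $\mu = \mu_1 \times \dots \times \mu_d$, then
\[D(\nu \,\|\, \mu) \leq 1 \qquad \text{and} \qquad \sum_i (\log U - H(\mu_i)) \leq 2d\epsilon\log U = \tfrac{1}{8}\log U.\]
Call a digit $y$ {\it heavy} in direction $i$ if $\mu_i(y) > U^{-1/2}$, and let $\eta_i$ be the total probability of these digits. There are fewer than $U^{1/2}$ of them, so $H(\mu_i) \leq 1 + (1 - \eta_i/2)\log U$. It follows that $\sum_i \eta_i \leq 2d/\log U + 1/4 \leq 1/2$. Let $G$ be the set of points in the support of $\nu$ with no heavy coordinate. Then $G$ is a contraction of $A$ and $\nu(G) \geq 1/2$. The data processing inequality gives
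\[1 \geq D(\nu \,\|\, \mu) \geq \nu(G)\log\frac{1}{\mu(G)} - 1,\]
whence $\mu(G) \geq 1/16$.

For each $i$, take a list $y_{i,1}, \dots, y_{i,N}$ of samples from $\mu_i$, with all samples independent. Say that $(j_1, \dots, j_d) \in [N]^d$ is {\it good} if $(y_{1,j_1}, \dots, y_{d,j_d}) \in G$ and each $y_{i,j_i}$ occurs only once in its list. Given the first condition, the second fails with probability at most $dNU^{-1/2} \leq 1/2$. We may therefore fix the lists so that at least $N^d/32$ tuples are good. Relabel each list so that it is weakly increasing. By assumption, the set of good tuples contains $P$. The values used by this copy are not repeated in their lists, so they give a copy of $P$ in $G$. Thus $A$ contains $P$.
\end{proof}

The second step shows that any power saving improves itself to the correct order of magnitude, at polynomial cost. It is based on the recursion of Marcus and Tardos~\cite{MT}. Following Methuku and P\'alv\"olgyi~\cite{MP}, we combine this with the Loomis--Whitney inequality~\cite{LW}. This states that a finite set $A \subseteq \mathbb{Z}^d$ satisfies $|A|^{d-1} \leq \prod_i |\pi_i(A)|$, where $\pi_i$ deletes the $i$th coordinate.

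\begin{lemma} \label{lem:boost}
For every $\epsilon > 0$, there is $C = C(d,\epsilon)$ such that if $T \geq 4^d$ and $\ex(T,P) < T^{d-\epsilon}$, then $c(P) \leq T^C$.
\end{lemma}

\begin{proof}
Let $\beta = (2d-1)/(2d-2)$. By decreasing $\epsilon$, we may assume that $\epsilon = \beta^{-h}$ for a positive integer $h$, and we use induction on $h$. Put $\epsilon' = \epsilon d/(d-1) > \beta\epsilon$. We claim that, for all $n$,
\begin{equation} \label{eq:rec}
\ex(Tn, P) \leq T^{d-\epsilon'}\ex(n,P) + dT^{d+1}n^{d-1}.
\end{equation}

Let $A \subseteq [Tn]^d$ avoid $P$, and divide $[Tn]^d$ into $n^d$ cubes of side $T$. Call a cube $Q$ {\it $i$-wide} if $|\pi_i(A \cap Q)| \geq T^{d-1-\epsilon}$. A line of cubes in direction $i$ has fewer than $T$ cubes which are $i$-wide. Otherwise, collapsing each of $T$ such cubes in direction $i$ would give a contraction of $A$ in $[T]^d$ with at least $T^{d-\epsilon}$ points. The cubes which are wide in some direction therefore hold at most $dTn^{d-1} \cdot T^d$ points. By the Loomis--Whitney inequality, each other cube holds at most $T^{(d-1-\epsilon)d/(d-1)} = T^{d-\epsilon'}$ points. Since at most $\ex(n,P)$ cubes meet $A$, this proves \eqref{eq:rec}.

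Let $c_j = \ex(T^j,P)/T^{j(d-1)}$. Then $c_0 \leq 1$, and \eqref{eq:rec} gives $c_{j+1} \leq T^{1-\epsilon'}c_j + dT^2$. If $h = 1$, then $\epsilon' = 1 + 1/(2d-1)$, so $T^{1-\epsilon'} \leq 1/2$ and $c_j \leq 2dT^2$ for all $j$. Rounding $n$ up to a power of $T$, we obtain $c(P) \leq 2dT^{d+1}$.

If $h \geq 2$, put $\sigma = \min\{\epsilon', 1\} > \beta\epsilon$. The recursion gives $c_j \leq (1 + jdT^2)T^{j(1-\sigma)}$. Hence, for some $j$ depending only on $d$ and $\epsilon$,
\[\ex(T^j,P) \leq (1+jdT^2)T^{j(d-\sigma)} < (T^j)^{d-\beta\epsilon}.\]
The induction hypothesis, applied to $T^j$ and $\beta\epsilon$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $N$ from Theorem~\ref{thm:dense2} with $\rho = 1/32$, and take $T$ from Lemma~\ref{lem:power}. By Lemma~\ref{lem:boost},
\[\log c(P) = O(\log T) = O(\log^2 N) \leq \sqrt{k}\,\xi^{O(1)}. \qedhere\]
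\end{proof}

\section{Counting} \label{sec:count}

The upper bound in Theorem~\ref{thm:count} follows from Theorem~\ref{thm:main} and the next lemma. Its proof is the standard contraction argument (see~\cite{CK, F, K}).

\begin{lemma}
Every $d$-dimensional permutation $P$ of order at least two satisfies $\overline{s}(P) = O(c(P)^{d/(d-1)})$.
\end{lemma}

\begin{proof}
Write $c = c(P) \geq 1$. For large $n$, let $m$ be the largest power of two with $cm^{d-1} \leq n$. A subset of $[2j]^d$ avoiding $P$ contracts to a subset of $[j]^d$ with at most $cj^{d-1}$ points, and each such contraction arises from at most $2^{2^d c j^{d-1}}$ sets. Iterating, we find that at most $2^{1 + 2^d cm^{d-1}} = 2^{O(n)}$ subsets of $[m]^d$ avoid $P$.

Now cut $[n]$ into $m$ intervals of length at most $2n/m$. A permutation of order $n$ avoiding $P$ contracts to one of these subsets, which has at most $n$ points. Given the contraction, the permutation is a set of $n$ points in a known set of size at most $n(2n/m)^d$. Since $m > \frac{1}{2}(n/c)^{1/(d-1)}$, we get
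\[S_n(P) \leq 2^{O(n)}\left(\frac{2n}{m}\right)^{dn} \leq 2^{O(n)}\left(c^{d/(d-1)}\, n^{d-1-1/(d-1)}\right)^n,\]
and the lemma follows.
\end{proof}

For the lower bounds, we use a notion similar to the jumbled matchings of~\cite{CFLS}. A set of points is {\it $\ell$-jumbled} if there are intervals $I_1 < \dots < I_\ell$ and $J_1 < \dots < J_\ell$ such that, for all $a$ and $b$, some point has its first coordinate in $I_a$ and its second in $J_b$. Any set containing an $\ell$-jumbled permutation is itself $\ell$-jumbled. The following construction is due to Fox~\cite{F}. We include a proof because the arXiv version of his paper gives weaker parameters.

\begin{lemma} \label{lem:fox}
Let $r \geq 1$ be an integer, $N = 2^r$, $0 < \eta \leq 1$ and $\ell \geq 40r/\eta$. Then there is $M \subseteq [N]^2$ of density at least $N^{-\eta}/2$ which is not $\ell$-jumbled.
\end{lemma}

\begin{proof}
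The dyadic intervals in $[N]$ form a binary tree. Mark each product of two dyadic intervals independently with probability $q = \eta/(8r)$, and let $M$ consist of the points lying in no marked product. Each point lies in $(r+1)^2 \leq 4r^2$ products, so it belongs to $M$ with probability at least $2^{-8qr^2} = N^{-\eta}$. Thus $M$ has density at least $N^{-\eta}/2$ with probability at least $N^{-\eta}/2$.

Suppose that $M$ is $\ell$-jumbled. The smallest dyadic interval containing $I_a$ is either the single point $I_a$ or has both of its middle elements in $I_a$. These $\ell$ dyadic intervals are therefore distinct. The dyadic intervals containing some $I_a$ are closed under taking ancestors, so they include a subtree with exactly $\ell$ nodes which contains the root. The same holds for the $J_b$. All $\ell^2$ products of nodes from these two subtrees meet $M$ and so are unmarked. There are at most $4^\ell$ choices for each subtree, so this has probability at most $16^\ell 2^{-q\ell^2} \leq 2^{-\ell} < N^{-\eta}/2$.
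\end{proof}

There is an $\ell$-jumbled permutation of order $\ell^2$, whose first two coordinates are $(a\ell+b+1, b\ell+a+1)$ for $0 \leq a,b < \ell$. Taking $\eta = 1/r$ and considering $M \times [N]^{d-2}$, we see that the exponent in Theorem~\ref{thm:dense} cannot be reduced when $\rho \leq 1/4$.

To count permutations, we place copies of this construction along an antichain of small cubes. Antichains are also the source of the power of $n!$ in the definition of $\underline{s}(P)$; see Brightwell~\cite{B} and~\cite{CK}.

\begin{lemma} \label{lem:lower}
Let $\ell$ be sufficiently large. Suppose that $P$ has a point $p$ such that the points of $P$ which exceed $p$ in every coordinate form an $\ell$-jumbled set. Then $c(P)$ and $\underline{s}(P)$ are at least $2^{\Omega(\ell)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fox} with $\eta = 1/(4d)$ and $r = \lfloor \eta\ell/40 \rfloor$. The set $M \times [N]^{d-2}$ avoids $P$, so $c(P) \geq N^{1-\eta}/2 = 2^{\Omega(\ell)}$.

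Let $g = \lfloor \sqrt{N} \rfloor$. Choose $j \leq g$ independent uniform points in a cube, and round their first two coordinates to an $N \times N$ grid. If the rounded points lie in $M$ and occupy distinct rows and distinct columns, then the original points are not $\ell$-jumbled. At each step, at least $|M| - 2gN \geq N^{2-\eta}/4$ squares of the grid are available. This event therefore has probability at least $(N^{-\eta}/4)^j$.

Given $n$, let $m$ be the least integer with $gm^{d-1} \geq n$. Divide $[0,1]^d$ into cubes of side $1/(dm)$, indexed by $[dm]^d$. Select the $m^{d-1}$ cubes whose index $x$ satisfies $x_1, \dots, x_{d-1} \leq m$ and $\sum_i x_i = dm$. If a point of one selected cube exceeds a point of another in every coordinate, then the two cubes coincide. So any copy of $P$ in their union has an $\ell$-jumbled subset inside a single cube.

The probability that $n$ independent uniform points in $[0,1]^d$ avoid $P$ is $S_n(P)/(n!)^{d-1}$. Prescribe a number of points, at most $g$, for each selected cube, with these numbers summing to $n$. There are at least $n!/g^n$ ways to assign the points to the cubes accordingly. Requiring the event above in each cube, we obtain
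\[\frac{S_n(P)}{(n!)^{d-1}} \geq \frac{n!}{g^n}\,(dm)^{-dn}\left(\frac{N^{-\eta}}{4}\right)^n.\]
As $n \to \infty$, we have $m \sim (n/g)^{1/(d-1)}$. It follows that
\[\underline{s}(P) = \Omega\big(N^{-\eta}g^{1/(d-1)}\big) = \Omega\big(N^{1/(4d)}\big) = 2^{\Omega(\ell)}. \qedhere\]
\end{proof}

It remains to find permutations to which Lemma~\ref{lem:lower} applies. For $\ell = \lfloor\sqrt{k-1}\rfloor$, we may take the point $(1, \dots, 1)$ followed by an $\ell$-jumbled permutation of order $k-1$.

For a random permutation, take $\ell = \lfloor (k/(2^{d+1}\ln k))^{1/2} \rfloor$ and generate $P$ from $k$ independent uniform points in $[0,1]^d$. Cut $[1/2,1]^d$ into $\ell^2$ equal boxes along the first two directions. The probability that one of these boxes is empty is at most $\ell^2\exp(-k/(2^d\ell^2)) \leq 1/k$. With probability tending to one, there is also a point in $[0,1/2)^d$. So Lemma~\ref{lem:lower} applies to almost every $P$, which completes the proof of Theorem~\ref{thm:count}.

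\section{Open problems} \label{sec:open}

Our results determine the exponent of $k$ in $\log c(P)$, but not the order of magnitude. The factor $\xi^{O(1)}$ originates in Section~\ref{sec:cyl}, where a power of $\log k$ is lost in every round.

\begin{problem}
Is it true that $c(P) \leq 2^{O(\sqrt{k})}$ for every $d$-dimensional permutation $P$ of order $k$?
\end{problem}

In the application to forbidden induced subposets~\cite{MP}, $k$ is the size of the poset and $d$ is its dimension, which may be linear in $k$. Our argument is only effective when $d$ is small.

\begin{problem}
Estimate the largest value of $c(P)$ when $d$ grows as a power of $k$.
\end{problem}

Finally, the lower bound for $c(P)$ uses only two coordinates, and inequality \eqref{eq:square} has room to spare for every $s \geq 3$. This suggests asking whether the plane is responsible for all of the extremal behavior.

\begin{problem}
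For fixed $d \geq 3$, is there $\gamma > 0$ such that $c(P) \leq 2^{k^{1/2-\gamma}}$ whenever $k$ is large and every two-dimensional projection $P'$ of $P$ satisfies $c(P') \leq 2^{k^{1/4}}$?
\end{problem}

\end{document}
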